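# The trimer quantum spin liquid of a honeycomb Rydberg array is gapless and deconfined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on small clusters suggests that a honeycomb array of Rydberg atoms hosts a trimer quantum spin liquid (TQSL) with an emergent U(1)×U(1) symmetry. That symmetry alone does not distinguish a liquid from a gapped crystal. Here we prove that the TQSL is critical in the thermodynamic limit. The height fields of both U(1) symmetries have unbounded variance, and Rydberg density correlations cannot decay as fast as $r^{-2-\epsilon}$ for any $\epsilon>0$. The state is not a gapped ground state of any short-range Hamiltonian, and its monomers are deconfined. The proof represents a trimer covering as a pair of spanning trees and uses a two-site reconnection that shifts the height over a large region without changing the statistical weight. We also give a blockade Hamiltonian whose exact ground states converge to this liquid and are left invariant by ordinary laser pulses.

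---

*Introduction.—*Quantum spin liquids support emergent gauge fields and fractionalized excitations [1], and signatures of a gapped $\mathbb Z_2$ liquid have been observed in Rydberg arrays [2]. Kornjača *et al.* [3] proposed a gapless counterpart. When atoms on a honeycomb lattice are blockaded up to third neighbors, the densest configurations are trimer coverings of a triangular lattice. Their equal superposition is the TQSL. The evidence in Ref. [3] comes from narrow cylinders and from exact diagonalization of at most 60 atoms, and the thermodynamic limit is left open.

The critical nature of the TQSL itself has also remained unproved. Giudice *et al.* [4] established its U(1)×U(1) Gauss law and inferred gaplessness from Polyakov's argument [5] and from numerics. They also noted that such a Gauss law is compatible with a gapped, symmetry-broken state. The Bethe ansatz of Verberkmoes and Nienhuis [6] gives the entropy but not the correlations. The most detailed picture is that of Zhang, Mao, Kim and Moessner [7], whose Monte Carlo simulations and effective field theory indicate $r^{-2}$ trimer correlations and algebraic monomer correlations. No determinantal solution like that of planar dimers is known.

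In this work we prove that the TQSL is gapless and deconfined on the infinite lattice. Our bound on the decay of correlations matches the exponent found in Ref. [7]. We first state the result and reformulate the model in terms of trees. We then delocalize the height fields, derive the physical consequences, and describe a realization in the blockaded array. Supporting proofs are given in the Methods.

*Trimer model mapping.—*The atoms are the triangles $t$ of a triangular lattice of unit spacing, and $n_t=1$ denotes a Rydberg excitation, or trimer. The blockade forbids two trimers from sharing a site. A *covering* $\omega$ covers each site exactly once, and on a finite cluster with $D$ coverings

$$|\mathrm{TQSL}\rangle=D^{-1/2}\sum_\omega|\omega\rangle .\tag{1}$$

Color the sites A, B, C so that each triangle contains all three colors. Let $\Gamma$ be any finite-index group of color-preserving translations. This freedom allows for crystals with any unit cell.

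On the infinite lattice, equal weighting means maximal entropy. We call $\mu$ a *TQSL distribution* if it is a $\Gamma$-invariant probability measure on coverings whose entropy per site takes the largest possible value $s_*$. A *TQSL state* is any state with such a distribution in the occupation basis. These distributions arise in two ways:

- as translation-averaged limits of Eq. (1) on boxes or tori for which $\ln D$ per site tends to $s_*$, which holds for boxes with protruding trimers allowed [8];
- as limits of the blockade ground states in Eq. (5) below.

Orient the bonds A→B, B→C and C→A, and give the three types real weights $\lambda_{AB},\lambda_{BC},\lambda_{CA}$. On a bond $\ell$ shared by triangles $t,t'$, define the electric field

$$E_\ell=\lambda_\ell\,(n_t+n_{t'}-\tfrac13).\tag{2}$$

In a covering, $E$ is divergence free. It therefore defines a height $h(t)$, up to a constant, such that $h(t')-h(t)$ is the flux across any path from $t$ to $t'$. Equal weights give a bounded height. The remaining two-parameter family describes the two U(1) fields.

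**Theorem.** *Let $\mu$ be any TQSL distribution.*

*(i) If the three weights are not all equal, then $\sup_{y\in\Gamma}\operatorname{Var}[h(t+y)-h(t)]=\infty$.*

*(ii) The connected density correlations satisfy*

$$\sum_{t\in\text{unit cell}}\ \sum_{t'}\big|\langle n_tn_{t'}\rangle_c\big|\,\ln(2+|t-t'|)=\infty .\tag{3}$$

*(iii) No TQSL state is a gapped ground state of a Hamiltonian made of bounded finite-range terms and arbitrary diagonal interactions.*

*(iv) For each $r\ge1$, a monomer can be separated by a distance between $r$ and $r+2$ from the other two vacancies of a removed trimer with relative weight at least $\mathrm{const}/r$.*

The gap in (iii) and the weight in (iv) are defined precisely with their proofs.

*Spanning trees.—*The C sites form a larger triangular lattice $\mathbb T$, whose faces are centered on the A and B sites. Each AB bond crosses one edge of $\mathbb T$. Represent a trimer by an arrow on the edge crossing its AB bond, pointing away from its C site. A covering is then an arrangement in which **each vertex has one outgoing arrow and each face has one arrow on its boundary**. Following arrows from a vertex gives its *forward path*.

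Forward paths are the flip lines of Ref. [7], and the construction is analogous to Temperley's bijection for dimers [9].

Let $F$ be the set of edges carrying arrows, with directions forgotten. Since each face has one edge in $F$, the vertices can be given signs such that two neighbors agree exactly when $F$ joins them. Degrees in $F$ are at most three. At a vertex of degree three, a *branch point*, the edges in and out of $F$ alternate. *Flipping* a branch point exchanges these two triples and reverses its sign. Each face still has one edge in $F$.

**Lemma 1.** *In a covering, $F$ is a forest of infinite trees, and the arrows of each tree point toward one of its ends. Conversely, if $F$ has one edge per face and no finite component, it is a forest, and any choice of one end per tree gives a covering.*

The *branches* at a vertex are the pieces into which its tree falls when that vertex is deleted. Our main tool is the following reconnection.

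**Lemma 2 (theta move).** *Let $v$ have two finite branches $T_1,T_2$. After flipping $v$, the edge set contains three paths $a,b,c$ from $v$ to a vertex $u$, disjoint except at their endpoints. The cycle $a\cup b$ surrounds $T_1$, and $b\cup c$ surrounds $T_2$. Flipping $u$ as well gives a covering that differs from the original in finitely many trimers. In it, $T_1,T_2$ are the finite branches at $u$, and the move at $u$ restores the original.*

For two vertices $x,x'$, define $S_{xx'}$ as follows. If they lie in the two different finite branches at some vertex, which is then unique, perform the theta move there. Otherwise do nothing. By Lemma 2, $S_{xx'}$ is an involution. It changes finitely many trimers, so it **preserves $\mu$** (see Methods).

Fix a face $f_0$ and choose two distant translates $f=f_0+y$ and $f'=f_0+y'$, with $y,y'\in\Gamma$. We call them the *marks*. Let $\mathcal S$ be the set of nine moves $S_{xx'}$ with $x\in f$ and $x'\in f'$. For a function $\phi$ of the covering, write $\phi_y$ for its translate to $y$.

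Given a radius $r_0\ge2$, call a covering *calm* if no vertex within $r_0$ of either mark has a finite branch that meets the other mark. The probability of this tends to one as $|y-y'|\to\infty$. If $\omega$ and $S\omega$ are both calm, the two vertices flipped by $S\in\mathcal S$ are farther than $r_0$ from both marks.

**Lemma 3.** *Let $\phi$ be a measurable function of $F$. For each $S\in\mathcal S$, the changes $\phi_y\circ S-\phi_y$ and $\phi_{y'}\circ S-\phi_{y'}$ tend to zero in probability as $|y-y'|\to\infty$.*

*Proof.* Approximate $\phi$ in probability by a function of $F$ within a radius $r_0$. Since $S$ preserves $\mu$, the approximation is equally good after the move. The approximating function is unchanged when $\omega$ and $S\omega$ are calm. ∎

**Proposition.** *Under any TQSL distribution, $F$ almost surely consists of exactly two trees, one of each sign, and each has one end.*

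In particular, $F$ determines the covering, so Lemma 3 applies to every measurable function of the covering. The Proposition also excludes every periodic covering, including the brick crystal.

*Delocalization of the gauge fields.—*We now prove (i). Relabel the colors so that $\kappa=\lambda_{BC}-\lambda_{CA}\ne0$.

Consider a theta move when there are two one-ended trees. The forward paths from $a,b,c$ all leave these paths at a single vertex $g$ of the outer cycle $a\cup c$. We have $g\neq u$, because $u$ has no fourth edge. Choose the labels so that $g\in a$.

Let $P_i$ be the path from $u$ to $v$ through $T_i$. The five paths $a,P_1,b,P_2,c$, in that order, bound four regions:

| Region | $R_1$ | $R_2$ | $R_3$ | $R_4$ |
|---|---|---|---|---|
| Boundary | $a,\ P_1$ | $P_1,\ b$ | $b,\ P_2$ | $P_2,\ c$ |
| Height change | $0$ | $\pm\kappa$ | $0$ | $\pm\kappa$ |

Away from $u$ and $v$, the move reverses exactly the arrows on $P_1,b,P_2,c$. The height changes in the table follow from this, and hold wherever the nearby trimers are unchanged (see Methods).

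A single move may miss both marks. Two moves always suffice.

**Lemma 4.** *Suppose that $F$ consists of two one-ended trees, and that $\omega$ and all $S\omega$, $S\in\mathcal S$, are calm. Then some move in $\mathcal S$, applied to $\omega$ or to one of the $S\omega$, has a mark in $R_2\cup R_4$.*

*Proof.* Every face meets both trees. Pick $x\in f$ and $x'\in f'$ in the same tree. By calmness, neither lies on the forward path of the other, so $S=S_{xx'}$ is a theta move. Name the marks so that $x\in T_1$ and $x'\in T_2$. We are done unless $f\subset R_1$ and $f'\subset R_3$.

In that case, pick $w\in f$ and $w'\in f'$ in the other tree. The forward path of $w'$ first meets $a\cup b\cup c$ on $b$. That of $w$ first meets it at a vertex $m\in a$. Neither $g$ nor $u$ has a spare edge into $R_1$, and calmness excludes $w=g$ and $w=u$. Thus $m$ lies strictly between $g$ and $v$, or strictly between $g$ and $u$.

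The move $S$ exchanges the roles of $u$ and $v$ while preserving the paths, the regions and $g$. Replacing $\omega$ by $S\omega$ if necessary, we may assume that $m$ lies between $g$ and $v$.

The forward path of $w$ now reaches $g$ from the side of $v$. That of $w'$ runs along $b$ to $u$ and reaches $g$ from the other side. Hence $S_{ww'}$ is the theta move at $g$. Denote its paths and regions by primes.

Let $T_3$ be the infinite branch at $v$. Of the three neighbors of $g$ with the sign of $v$, the one between the finite branches at $g$ lies inside $a\cup b$, and so belongs to $T_1$. The other two lie outside $a\cup c$ and belong to $T_3$. Therefore $b'$ starts in $T_1$ and passes through $v$, whereas $a'$ and $c'$, apart from $g$, lie in $T_3$.

Any vertex of this tree in the closure of $R_1'$ reaches $a'$ without passing through $v$, so it belongs to $T_3$. Since $x,x'\notin T_3$, neither mark lies in $R_1'$. But one of $w,w'$ lies inside $a'\cup b'$. Its mark must therefore lie in $R_2'$. ∎

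*Proof of (i).* Suppose the variance is bounded. Choose $f_0$ to be centered on a site of $t$, which is possible because $t$ contains an A site. Put

$$\varphi(y)=h(t+y)-h(t)-\langle h(t+y)-h(t)\rangle .$$

This is an additive cocycle bounded in $L^2(\mu)$. An affine isometric action on a Hilbert space with a bounded orbit has a fixed point. Hence $\varphi(y)=\eta_y-\eta_0$ for some $\eta\in L^2(\mu)$.

Subtract the translation-invariant part of $\eta$. By the ergodic theorem, its averages over growing boxes then tend to zero, almost surely along a subsequence. Thus $\eta_y$ is the limit of the box averages of $\varphi(y)-\varphi(y'')$ over $y''$. It is the height measured relative to infinity. A finite rearrangement therefore changes $\eta_y$ by the height change at $t+y$, normalized to vanish far away.

Apply Lemma 3 to $\eta$ and to the occupations within distance 4 of the center of $f_0$. There are only finitely many moves, and each preserves $\mu$. So, with probability tending to one, all of the following hold:

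- $\omega$ and all $S\omega$ are calm;
- no move in $\mathcal S$, applied to $\omega$ or to any $S\omega$, changes a trimer within distance 4 of the center of a mark;
- no such move changes $\eta_y$ or $\eta_{y'}$ by more than $|\kappa|/2$.

Lemma 4 and the table give a move that changes one of them by $|\kappa|$. This is a contradiction. ∎

*Correlations, gap and monomers.—*The remaining statements follow from (i) and the tree structure.

*Proof of (ii).* Use coordinates in a basis $y_1,y_2$ of $\Gamma$. Let $\Sigma_j(k)$ be the structure factor of the local observable $h(t+y_j)-h(t)$. If the sum (3) were finite, $\Sigma=\Sigma_1+\Sigma_2$ would have Fourier coefficients $C(y)$ with $\sum_y|C(y)|\ln(2+|y|)<\infty$. Both $\Sigma_j$ would be continuous.

Path independence of the height gives $|e^{ik_2}-1|^2\Sigma_1=|e^{ik_1}-1|^2\Sigma_2$. Restricting to the two axes yields $\Sigma(0)=0$, so $\Sigma(k)=\sum_yC(y)(\cos k\cdot y-1)$. Moreover,

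$$\operatorname{Var}[h(t+y)-h(t)]=\int\frac{d^2k}{(2\pi)^2}\,\frac{|e^{ik\cdot y}-1|^2\,\Sigma(k)}{|e^{ik_1}-1|^2+|e^{ik_2}-1|^2}.$$

Since $\int d^2k\,(1-\cos k\cdot y)/|k|^2\le \mathrm{const}\cdot\ln(2+|y|)$, this variance would be bounded, contradicting (i). ∎

*Proof of (iii).* We use the standard infinite-volume definition [10]: a ground state has gap $\gamma>0$ if, for every local $O$,

$$\langle O^\dagger[H,O]\rangle\ge\gamma\big(\langle O^\dagger O\rangle-|\langle O\rangle|^2\big).$$

This covers the pure states of gapped crystals and gapped topological phases. Take $O=h(t')-h(t)$, evaluated along a path. Diagonal interactions commute with $O$. The finite-range terms $H_X$ then give

$$\gamma\operatorname{Var}O\le\tfrac12\sum_X\big\langle[O,[H_X,O]]\big\rangle .\tag{4}$$

Different paths give commuting operators that act identically on the state. We may therefore choose a different path in each term.

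If $X$ is far from both $t$ and $t'$, choose a path avoiding $X$, and the term vanishes. For each of the boundedly many remaining $X$, choose a path with boundedly many steps near $X$. The right side of Eq. (4) is then bounded independently of $t,t'$, contradicting (i). ∎

*Proof of (iv).* Freeze all trimers not contained in a finite region $V$, and let $Z_V$ count the completions. Let $Z_V(x,\ell)$ count the completions that instead leave a C site $x$ and both sites of an AB bond $\ell$ empty. The relative weight is

$$G(x,\ell)=\liminf_{V\uparrow}\big\langle Z_V(x,\ell)/Z_V\big\rangle .$$

Suppose the forward path of $x$ crosses $\ell$. Remove the trimer containing $\ell$ and reverse all earlier arrows of the path. This leaves exactly the three required vacancies. The operation is injective: afterwards, just one endpoint of the edge crossing $\ell$ leads to $x$.

Thus $G(x,\ell)$ is at least the probability that the forward path crosses $\ell$. That path is infinite and has steps of length $\sqrt3$. It must cross one of the $O(r)$ bonds with midpoint at distance between $r$ and $r+2$. The sum of $G(x,\ell)$ over these bonds is therefore at least one. ∎

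The same holds for monomers of each color. Confinement by a string tension would instead make $G$ decay exponentially.

*TQSL in the blockaded array.—*We next connect these results to a microscopic model, using the Rokhsar–Kivelson construction [11] in the form developed for Rydberg gases [12]. On the blockade subspace,

$$H_{\rm PXP}=\sum_tQ_t\big(\tfrac\Omega2\sigma^x_t-\Delta n_t\big),$$

where $Q_t$ projects the twelve blockade neighbors of $t$ onto their ground states. Choose the laser phase so that $\Omega<0$, and set $\Delta=\frac{|\Omega|}2(z^{1/2}-z^{-1/2})$ with $z>0$.

The single-atom operator in parentheses has eigenvalues $-\varepsilon$ and $\varepsilon/z$, where $\varepsilon=|\Omega|\sqrt z/2$. Its lower eigenvector is $|0\rangle+\sqrt z\,|1\rangle$. Let $\Pi_t$ be $Q_t$ times the projector onto the upper eigenvector. Then

$$H_z=H_{\rm PXP}+\varepsilon\sum_tQ_t=\varepsilon(1+z^{-1})\sum_t\Pi_t,\qquad|\Psi_z\rangle\propto\sum_\zeta z^{|\zeta|/2}|\zeta\rangle ,\tag{5}$$

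where $\zeta$ runs over all blockade-allowed configurations and $|\zeta|$ counts their excitations.

Every $\Pi_t$ annihilates $|\Psi_z\rangle$. These conditions fix all amplitude ratios, since every configuration connects to the empty one by removing trimers. Hence $|\Psi_z\rangle$ is the unique ground state on every cluster, and it tends to Eq. (1) as $z\to\infty$ on any cluster that has a covering.

Now take the infinite-volume limit first, along tori. The limiting distribution maximizes $s+\rho\ln z$, where $s$ and $\rho$ are the entropy and trimer number per site [8]. Comparison with a TQSL distribution gives

$$s\ge s_*+(\tfrac13-\rho)\ln z .$$

As $z\to\infty$, this forces $\rho\to\frac13$. Entropy is upper semicontinuous, so every limit point is a TQSL distribution and the Theorem applies to it.

The extra term in $H_z$ does not require an additional interaction. The atoms split into six sublattices, each consisting of disjoint triangles. Apply the drive and detuning to one sublattice for a time $2\pi/\varepsilon$. The terms in that sublattice commute, so the evolution is exactly

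$$\exp\Big(-\frac{2\pi i}{z}\sum_{t\in\text{sublattice}}\Pi_t\Big).$$

Cycling through the six sublattices is a Trotter step for $H_z$, and $|\Psi_z\rangle$ is invariant under it with no Trotter error.

*Discussion.—*We have shown that the TQSL is a gapless, deconfined state in the thermodynamic limit, with both gauge fields delocalized. Because $\Gamma$ is arbitrary, this also excludes a gapped crystal selected by entropy, the alternative left open by the Gauss law. Statement (ii) involves only occupation-basis snapshots, and its exponent cannot be improved if the $r^{-2}$ law observed in Ref. [7] is exact.

Several questions remain.

- We do not prove that the static, uniformly driven Hamiltonian of Ref. [3] has a TQSL phase. Our realization is Eq. (5), within the blockade approximation, and we give no bound on its preparation time.
- For perfectly packed tori, the Theorem requires their entropy per site to approach $s_*$, which we have not proved. Free boundaries and the limit of Eq. (5) need no such assumption.
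- We prove that the height variance is unbounded, but not that it grows logarithmically. We also do not exclude density order coexisting with the gapless fluctuations.

## Methods

*Standard results.—*We use three published facts.

1. Coverings form a shift of finite type. By the Lanford–Ruelle theorem [13], a measure of maximal entropy is uniform on the completions of a finite region, given its exterior. Consequently, finite rearrangements preserve null sets, and a measurable bijection that changes finitely many trimers of each covering preserves the measure.
2. A translation-invariant random forest on a planar lattice almost surely has no tree with three or more ends, by the Burton–Keane argument [14].
3. Lozenge tilings of a simply connected region are connected by hexagon flips [15]. Our edge sets $F$ are the short diagonals of lozenge tilings, and our flips are hexagon flips.

*Proof of Lemma 1.—*Suppose $F$ has one edge per face and contains a cycle of length $L$ enclosing $N$ vertices. By Euler's formula, the cycle encloses $2N+L-2$ faces. Exactly $L$ of them have their $F$-edge on the cycle. The others are paired by $N-1$ interior edges.

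In a covering, the $N$ interior vertices need $N$ distinct interior arrows, which is impossible. So there are no cycles. There are no finite components either, since following arrows in one would produce a cycle. Forward paths from adjacent vertices of a tree merge, so they all lead to the same end.

Conversely, $N-1$ edges cannot connect all $N$ interior vertices to the cycle. A cycle therefore implies a finite component. In a forest of infinite trees, pointing toward a chosen end gives each vertex one outgoing arrow. ∎

*Contours.—*Each face has two edges outside $F$. Joining adjacent faces across these edges gives curves, called *contours*, that visit every face once. They form the fully packed loop model with no closed loops, whose entropy was computed by Bethe ansatz in Ref. [16] and agrees with that of Ref. [6]. We do not use this value.

A contour runs between two trees of opposite signs. A one-ended tree has one contour. A two-ended tree has two, one on each side of its bi-infinite path, the *trunk*. We call a finite branch at a trunk vertex a *bush*.

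*Proof of Lemma 2.—*Let $q_0,q_1,q_2$ be the neighbors of $v$ with the opposite sign, with $q_1$ between the edges to $T_1$ and $T_2$. Following the contour around $T_1$ and $T_2$ shows that all three belong to one tree $K$. Let $u$ be their median in $K$, possibly one of the $q_i$ itself. After flipping $v$, the paths from $u$ through the $q_i$ to $v$ form $a,b,c$.

These paths divide the plane into three regions. Each contains one of the original branches at $v$, and the infinite branch lies in the unbounded region. A vertex with the sign of $T_i$ in the region containing $T_i$ must belong to $T_i$, because its original tree is infinite and can leave that region only through $v$.

The vertex $u$ now has degree three, and its other three neighbors lie one in each region. Flipping it joins $T_1$ and $T_2$ to an infinite component. The graph obtained from $K$ by adding $v$ and removing $u$ is still connected. No finite component remains, so Lemma 1 applies.

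Each tree has changed by finitely many vertices and keeps its chosen end. Only finitely many arrows therefore change. The same three paths define the move at $u$, which is the inverse. ∎

*Height change in a theta move.—*Assume two one-ended trees. Each $T_i$ is rerooted from $v$ to $u$, which reverses its part of $P_i$. The paths $b,c$ drain through $u$ before the move and through $v$ after it. The path $a$ drains toward $g$ in both cases. No other surviving arrow changes.

Reversing an arrow $x\to x'$ flips a trimer across its AB bond. By Eq. (2), this adds a flow $\lambda_{BC}$ from $x$ to $x'$ through the B site, and a flow $-\lambda_{CA}$ through the A site. Up to circulations inside the two triangles involved, this is a flow $\kappa$ along the edge $xx'$.

The old arrows run from $u$ to $v$ on $P_1,P_2$, and from $v$ to $u$ on $b,c$. The change of $E$ is therefore $\kappa$ times the circulations around $R_2$ and $R_4$, plus circulations inside changed triangles and inside the hexagons of $\mathbb T$ centered at $u$ and $v$. This gives the table at any face with no changed trimer within distance 4 of its center.

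*Proof of the Proposition.—*By fact 2, every tree has one or two ends. Join two trees when they share a contour. The resulting graph is connected, and the degree of a tree equals its number of ends. Hence there are at most two one-ended trees. If all trees are one-ended, there are exactly two. It remains to exclude two cases.

**Case 1: both types of tree occur with positive probability.** On that event, either one or two contours separate a one-ended tree from a two-ended tree. Call a face *special* if it lies on such a contour and its $F$-edge is on the trunk. Some face $f_0$ is special with probability $p>0$.

Take $M\ge4/p$ mutually distant translates of $f_0$. If $N$ are special, at least $N^2/4-N/2$ pairs of them share a contour. Taking expectations, some pair $f,f'$ is special and on the same contour with probability at least $p^2/4$. These marks can be arbitrarily far apart.

On this event, let $x,x'$ be their vertices in the one-ended tree, and let $e,e'$ be their trunk edges. For calm coverings, $S_{xx'}$ is a theta move. Label it so that $x\in T_1$ and $x'\in T_2$.

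The trunk cannot enter the interior of $a\cup c$, since leaving again would create a cycle in $F$. Hence $e\subset a$ and $e'\subset c$, and the trunk passes through $u$ between them. After the move, it passes through $v$ instead and omits $e$.

Thus, with probability bounded away from zero, a move in $\mathcal S$ changes whether the $F$-edge of $f$ lies on a trunk. This contradicts Lemma 3.

**Case 2: all trees are two-ended with positive probability.** Condition on this invariant event. Entropy is affine, so the conditioned measure still has maximal entropy.

Keep $F$ and choose the end of each tree by an independent fair coin. Given $F$, the arrows in a box of side $L$ are determined by the $O(L)$ arrows crossing its boundary. The new measure therefore has the same entropy per site and obeys fact 1. A related entropy argument for spanning forests appears in Ref. [17].

We first show that there are no branch points. If there is one, there is a bush. Label each face along a contour by its $F$-edge. Going around a bush, the contour traverses an interval of faces, immediately preceded and followed by trunk faces of the same tree.

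*Some such interval contains a trunk edge of the opposite tree.* Indeed, suppose the interval of a bush $\beta$ does not. It still contains an edge of the opposite tree, which then belongs to a bush $\beta'$. The interval of $\beta'$ extends to the nearest trunk faces of its own tree. It therefore contains the interval of $\beta$ and the two trunk faces beside it, so $\beta'$ has the required property.

Take such a bush $T$, attached at $v$ to a tree $P$, and let $K$ be the opposite tree. Let $K'$ be the other tree bordering $P$, and $P'$ the other tree bordering $K$. These four trees are distinct, because trunks separate the plane.

The path in $K$ around $T$, joining two neighbors of $v$, shares a segment with the trunk of $K$. Let $u$ be one endpoint of this segment. Flip $v$, which makes $u$ a branch point, and then flip $u$. The effect is as follows:

- The half of $K$ leading from $u$ away from the shared segment is cut off. The rest of $K$ joins $K'$ through $v$.
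- The tree $P$ is cut at $v$. The three new neighbors of $u$ lie in $T$, in one half of $P$, and in $P'$. These pieces are joined, and the other half of $P$ is cut off.

No component is finite, and two trees now have three ends. With conditional probability $1/4$, the chosen ends of $P$ and $K$ lie in the two halves that were cut off. Each new tree then contains exactly one chosen end, so the new covering is a finite rearrangement of the old one. This contradicts facts 1 and 2. Thus there are almost surely no branch points.

By fact 3, an edge set with no branch points is determined inside a box by its boundary data. Its entropy per site is zero, so $s_*=0$. Every invariant measure would then have maximal entropy.

To rule this out, use coordinates in a basis with angle $60^\circ$ and repeat the two trimers

$$\{(0,0),(1,0),(0,1)\},\qquad\{(2,0),(1,1),(2,1)\}$$

with periods $(3,0)$ and $(0,2)$. Take C to be the color of $(1,2)$. The arrows from $(2,0)$ and $(2,3)$ both point to $(1,2)$, so it is a branch point. Periodicity bounds the size of finite branches, so no tree is one-ended. Averaging over the $\Gamma$-translates gives an invariant measure with only two-ended trees and with branch points. We have just shown that such a measure cannot have maximal entropy. This excludes Case 2. ∎
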